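\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title{The spectrum of the Berezin transform\\ via the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ioos, Kaminker, Polterovich and
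Shmoish that the eigenvalues and eigenfunctions of the Berezin transform of
a closed K\"ahler manifold approximate those of the Laplace--Beltrami
operator. The eigenvalues are located by the min-max principle and an
elementary uncertainty inequality. Smooth convergence of the eigenfunctions,
with a rate, then follows from the resolvent identity. The only asymptotic
input is the classical two-term expansion on the diagonal of the Toeplitz
operator of a fixed smooth function.
\end{abstract}

\tableofcontents

\section{Introduction}

Quantization turns a function $f$ on a phase space $X$ into an operator. The
expectation values of this operator in coherent states form a new function
$\cB f$ on $X$, \emph{the Berezin transform} of $f$. Since a coherent state
is spread over distances of order $\sqrt{\hbar}$, one can think of $\cB$ as
one step of a random walk, and expect it to resemble the heat flow at a time
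of order $\hbar$. For the Berezin--Toeplitz quantization of a closed
K\"ahler manifold, Karabegov and Schlichenmaier \cite{KS01} showed that indeed
\begin{equation}\label{eq-intro}
\cB f=f-\frac{\hbar}{4\pi}\Delta f+\bigo(\hbar^2)
\end{equation}
for each fixed smooth $f$, where $\Delta$ is the Laplace--Beltrami operator;
see also Ma and Marinescu \cite{MM12}.

Ioos, Kaminker, Polterovich and Shmoish \cite{IKPS} proved the spectral
counterpart of this formula: the $k$-th eigenvalues $\gamma_k$ of $\cB$ and
$\lambda_k$ of $\Delta$ satisfy
\[
1-\gamma_k=\frac{\hbar}{4\pi}\lambda_k+\bigo(\hbar^2)\;,
\]
and the eigenfunctions converge smoothly along subsequences. The upper bound
on $1-\gamma_k$ is a direct consequence of \eqref{eq-intro}. The rest is not,
because \eqref{eq-intro} says nothing about functions which oscillate faster
and faster as $\hbar\to0$. In \cite{IKPS} such eigenfunctions are excluded by
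a priori estimates in all Sobolev norms, on the model of Lebeau and Michel
\cite{LM}. These estimates come from comparing the off-diagonal expansion of
the Bergman kernel \cite{DLM06} with that of the heat kernel. Ioos and
Polterovich \cite{IP} follow the same route for vector bundles.

In this note we prove the full theorem (Theorem \ref{thm-main} below) without
these steps. We use instead the fact that the expectation of a quantum
observable can change quickly only where its variance is large. The average
variance of the quantization of $f$ is exactly $(\cB f-\cB^2f,f)$, so an
eigenfunction whose eigenvalue is close to $1$ must have a small gradient.
This bound is sharp enough to give the eigenvalue asymptotics at once. With
the eigenvalues in hand, the eigenfunctions are treated by standard
perturbation theory, which also gives the rate $\bigo(\hbar)$ in every
$C^m$-norm. The companion result of \cite{IKPS} on Donaldson's $Q$-operator
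follows as well (Theorem \ref{thm-Q}).

The earlier work closest to ours in method is that of Fine \cite{Fine} and of
Keller, Meyer and Seyyedali \cite{KMS} on the spectra of operators associated
with balanced embeddings. We explain what we owe to it in Section
\ref{subsec-comments}.

\section{Preliminaries}\label{sec-prel}

Let $\cH$ be a Hilbert space of finite dimension $n$, and $\cL(\cH)$ the space
of Hermitian operators on $\cH$. Let $(\Omega,\alpha)$ be a probability space
and $F(x)$, $x\in\Omega$, a measurable family of rank one orthogonal projectors
with $n\int F\,d\alpha=\id$. In other words, $nF\,d\alpha$ is a positive
operator valued measure. For a real function $f\in L_2(\Omega,\alpha)$ and for
$A\in\cL(\cH)$, put
\[
T(f)=n\int_\Omega fF\,d\alpha\;,\qquad \sigma(A)(x)=\tr\big(AF(x)\big)\;.
\]
The \emph{Berezin transform} is $\cB=\sigma\circ T$. Writing $(\cdot,\cdot)$
and $\|\cdot\|$ for the scalar product and the norm of $L_2(\Omega,\alpha)$,
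we have
\begin{equation}\label{eq-dual}
(\sigma(A),f)=\frac1n\tr\big(A\,T(f)\big)\;.
\end{equation}
Thus $\cB=\frac1nT^*T$ is self-adjoint and of finite rank, and $\cB1=1$.

The number $\sigma(A)(x)$ is the expectation of $A$ in the state $F(x)$. The
corresponding variance is the non-negative function
\[
\Var(A)=\sigma(A^2)-\sigma(A)^2\;.
\]
For $A=T(f)$, formula \eqref{eq-dual} gives
$(\sigma(A^2),1)=\frac1n\tr(A^2)=(\cB f,f)$, and therefore
\begin{equation}\label{eq-var}
\int_\Omega\Var\big(T(f)\big)\,d\alpha=(\cB f,f)-\|\cB f\|^2\;.
\end{equation}
In particular $\cB^2\leq\cB$, so the spectrum of $\cB$ lies in $[0,1]$.

\section{Spectral asymptotics for quantization}

\subsection{Berezin spectrum vs.\ Laplace spectrum}

Let $(X,\omega)$ be a closed connected K\"ahler manifold of complex dimension
$d$, with volume form $dv_X=\omega^d/d!$. Let $(L,h)$ be a holomorphic
Hermitian line bundle on $X$ with Chern curvature $-2\pi i\omega$. Denote by
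$\cH_p$ the space of holomorphic sections of $L^p$ with the $L_2$-product
defined by $h^p$ and $dv_X$, and put $n_p=\dim\cH_p$. Throughout, the integer
$p=1/\hbar$ is assumed to be large enough.

Given an orthonormal basis $\{s_j\}$ of $\cH_p$, define the \emph{Rawnsley
function} $R_p$ and the probability measure $\alpha_p$ by
\[
R_p(x)=\sum_j|s_j(x)|^2\;,\qquad d\alpha_p=\frac{R_p}{n_p}\,dv_X\;.
\]
The function $R_p$ is positive for large $p$. The \emph{coherent state
projector} $F_p(x)$ is the orthogonal projector of $\cH_p$ with kernel
$\{s:s(x)=0\}$. It satisfies $\langle F_p(x)s,s\rangle=|s(x)|^2/R_p(x)$, whence
$n_p\int F_p\,d\alpha_p=\id$. Section \ref{sec-prel} now provides maps $T_p$,
$\sigma_p$ and $\cB_p$. Note that
$\langle T_p(f)s,s\rangle=\int_Xf|s|^2dv_X$, so $T_p(f)$ is the usual Toeplitz
operator. We write $(\cdot,\cdot)_p$ and $\|\cdot\|_p$ for the scalar product
and the norm of $L_2(X,\alpha_p)$. Let
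\[
1=\gamma_{0,p}\geq\gamma_{1,p}\geq\dots\geq0
\qquad\text{and}\qquad
0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots
\]
be the eigenvalues, with multiplicities, of $\cB_p$ and of the positive
Laplace--Beltrami operator $\Delta$ of the K\"ahler metric
$\omega(\cdot,J\cdot)$. The next result is \cite[Th.\,3.1]{IKPS}, supplemented
by the rate \eqref{eq-ef}.

\begin{thm}\label{thm-main}
Fix an integer $k\geq0$. Then, as $p\to+\infty$,
\begin{equation}\label{eq-ev}
1-\gamma_{k,p}=\frac{\lambda_k}{4\pi p}+\bigo(p^{-2})\;.
\end{equation}
Moreover, suppose that $\cB_pf_p=\gamma_{k,p}f_p$ and $\|f_p\|_p=1$. Then there
are $\phi_p\in\ker(\Delta-\lambda_k)$ such that for every $m\geq0$,
\begin{equation}\label{eq-ef}
|f_p-\phi_p|_{C^m}=\bigo(p^{-1})\;,
\end{equation}
and a subsequence of $\{f_p\}$ converges in $C^\infty(X)$ to a non-zero
eigenfunction of $\Delta$ with eigenvalue $\lambda_k$.
\end{thm}

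For $A\in\cL(\cH_p)$, put $\iota_p(A)=R_p\,\sigma_p(A)$. If $\{s_j\}$ is an
orthonormal basis with $As_j=t_js_j$, then
\begin{equation}\label{eq-iota}
\iota_p(A)=\sum_jt_j|s_j|^2\;,
\end{equation}
which is the restriction of the Schwartz kernel of $A$ to the diagonal.
Donaldson's $Q$-operator \cite[\S4]{D} is the non-negative operator
$Q_p=\frac{\Vol(X)}{n_p}T_p\iota_p$ on $\cL(\cH_p)$. Denote its eigenvalues by
$\beta_{0,p}\geq\beta_{1,p}\geq\dots$, and put $p'=(n_p/\Vol(X))^{1/d}$. The
following statement was predicted in \cite{D} and proved in
\cite[Th.\,3.2]{IKPS}.

\begin{thm}\label{thm-Q}
Suppose that the scalar curvature of $X$ is constant, and fix $k\geq0$. Then
\[
1-\beta_{k,p}=\frac{\lambda_k}{4\pi p'}+\bigo(p^{-2})\;.
\]
If $A_p$ is an eigenvector of $Q_p$ with eigenvalue $\beta_{k,p}$, then a
subsequence of $\iota_pA_p/\|\iota_pA_p\|_p$ converges in $C^\infty(X)$ to an
eigenfunction of $\Delta$ with eigenvalue $\lambda_k$.
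\end{thm}

Both theorems are proved in Section \ref{subsec-spec}.

\subsection{Comments on the argument}\label{subsec-comments}

In \cite{IKPS} the regularity of the eigenfunctions comes first, and the
eigenvalue asymptotics are deduced from it. We proceed in the opposite order.
\begin{itemize}
\item[(i)] The Dirichlet integral of $\cB_pf$ is at most $4\pi(p+1)$ times the
average variance \eqref{eq-var}; see Proposition \ref{prop-unc}. Hence the
eigenfunctions of $\cB_p$ are good test functions for $\Delta$. By
\eqref{eq-intro}, those of $\Delta$ are good test functions for $\cB_p$. Two
applications of the min-max principle give \eqref{eq-ev}.
\item[(ii)] By (i), the resolvent of $4\pi p(\id-\cB_p)$ is uniformly bounded
in $L_2$ on a small circle around $\lambda_k$. Iterating the resolvent
identity makes the remainder smaller than any power of $p$, so that the
crudest Cauchy estimate suffices to pass from $L_2$ to $C^m$; see Lemma
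\ref{lem-res}. Integration over the circle gives \eqref{eq-ef}.
\end{itemize}

The pointwise inequality behind (i) is the uncertainty relation of Mandelstam
and Tamm \cite{MT}, in the geometric form of Anandan and Aharonov \cite{AA}.
It is also familiar in the theory of balanced embeddings. In particular,
Keller, Meyer and Seyyedali \cite{KMS} use essentially the same gradient
bound, with the same leading constant, for a closely related operator on
$\cL(\cH_p)$ (see \cite{IP} for its relation to the Berezin transform).
Following Fine \cite{Fine}, they argue by a joint induction on eigenvalues and
eigenspaces, in which the latter are controlled in a fixed Sobolev norm. Our
observation is that, thanks to the exact identity \eqref{eq-var}, the bound
involves $\cB_p$ alone and no induction is needed. Comparing two spectra by
exchanging test functions is a standard device; see for instance \cite{BIK}.
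The tools in (ii) are those of classical perturbation theory \cite{Kato}.

The only result that we quote, apart from textbook analysis, is Theorem
\ref{thm-MM}, a precise form of \eqref{eq-intro}. An expansion of this kind
does not by itself control the spectrum. Indeed, let $\{e_j\}$ be an
orthonormal eigenbasis of $\Delta$, and modify $e^{-\Delta/4\pi p}$ by changing
its eigenvalue on the single vector $e_p$ to $1$. The Fourier coefficients of
a smooth function decay rapidly, so the new operator still satisfies
\eqref{eq-intro} in every $C^m$-norm. Yet $1$ is now a double eigenvalue. It
is step (i) that rules out such behaviour for $\cB_p$.

\subsection{Preparatory estimates}

A family of smooth functions on $X$ is called \emph{bounded} if it is bounded
in every $C^m$-norm. For smooth functions $u_p$, the notation
$u_p=\bigo(p^{-s})$ means that the family $p^su_p$ is bounded. The following
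is the first-order case of Ma and Marinescu's \cite[Th.\,0.1]{MM12}, with
trivial twisting bundle. Here $\scal$ is the scalar curvature.

\begin{thm}\label{thm-MM}
For each fixed $f\in C^\infty(X)$,
\[
p^{-d}\,\iota_p\big(T_p(f)\big)
=f+\frac1p\Big(\frac{\scal}{8\pi}f-\frac{1}{4\pi}\Delta f\Big)+\bigo(p^{-2})\;.
\]
\end{thm}

We assume nothing on how the remainder depends on $f$. Taking $f=1$ and
integrating over $X$ to find $n_p$, we get
\begin{equation}\label{eq-R}
p^{-d}R_p=1+\frac{\scal}{8\pi p}+\bigo(p^{-2})\;,\qquad
\rho_p:=\frac{\Vol(X)}{n_p}R_p=1+\bigo(p^{-1})\;.
\end{equation}
Since $d\alpha_p=\rho_p\,dv_X/\Vol(X)$, the norms $\|\cdot\|_p$ are uniformly
equivalent to the norm of $L_2(X,dv_X)$. Dividing the expansion of Theorem
\ref{thm-MM} by that of $p^{-d}R_p$, we get for each fixed $f$
\begin{equation}\label{eq-B}
\cB_pf=f-\frac{1}{4\pi p}\Delta f+\bigo(p^{-2})\;.
\end{equation}
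Define operators $\cA_p$ and $\cD_p$ by
\[
\cA_p=4\pi p\,(\id-\cB_p)=\Delta+p^{-1}\cD_p\;.
\]
The operator $\cA_p$ is bounded and self-adjoint on $L_2(X,\alpha_p)$. Its
spectrum consists of the numbers $a_{j,p}=4\pi p(1-\gamma_{j,p})$, $j\geq0$,
which are non-decreasing in $j$.

\begin{lemma}\label{lem-prep}
For every $m$ there are constants $C$ and $m'$, independent of $p$, such that
\begin{itemize}
\item[{\rm(a)}] $|\cD_pu|_{C^m}\leq C|u|_{C^{m'}}$ for all $u\in C^\infty(X)$;
\item[{\rm(b)}] $|\cB_pu|_{C^m}\leq Cp^{2d+m}\|u\|_p$ for all
$u\in L_2(X,\alpha_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The operators $\cD_p$ are continuous on the Fr\'echet space $C^\infty(X)$,
and by \eqref{eq-B} the family $\cD_pu$ is bounded for each $u$. By the
Banach--Steinhaus theorem \cite[Th.\,2.6]{Rudin} they are equicontinuous, which
is the claim.

(b) Cover $X$ by finitely many compact sets, each lying in a holomorphic chart
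over which $L$ has a holomorphic frame $\tau$, with $|\tau|^2=e^{-\varphi}$.
Write a unit vector $s\in\cH_p$ locally as $s=\zeta\tau^p$, so that
$|s|^2=|\zeta|^2e^{-p\varphi}$. On the polydisc of radius $1/p$ around a point
$x$ of such a compact set, $p\varphi$ varies by a bounded amount. Hence the
integral of $|\zeta|^2$ over this polydisc is at most $Ce^{p\varphi(x)}$, and the
Cauchy estimates give
$|\partial^\mu\zeta(x)|\leq C_\mu\,p^{d+|\mu|}e^{p\varphi(x)/2}$ for every
multi-index $\mu$. Each derivative of $e^{-p\varphi}$ also costs at most a factor
of order $p$. So, by the Leibniz rule, the $C^m$-norm of $|s|^2$ is at most
$Cp^{2d+m}$.

We may assume that $u$ is real. Take an orthonormal eigenbasis $\{s_j\}$ of
$T_p(u)$, with eigenvalues $t_j=\int_Xu|s_j|^2dv_X$. Then, using
\eqref{eq-iota},
\[
\cB_pu=\frac{n_p}{R_p}\sum_j\frac{t_j}{n_p}|s_j|^2\;,\qquad
\sum_j\frac{|t_j|}{n_p}\leq\int_X|u|\,d\alpha_p\leq\|u\|_p\;.
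\]
The family $n_p/R_p$ is bounded by \eqref{eq-R}, and (b) follows.
\end{proof}

\subsection{An uncertainty inequality for the Berezin transform}

\begin{prop}\label{prop-unc}
For all large $p$ and all real $f\in L_2(X,\alpha_p)$,
\begin{equation}\label{eq-unc}
\int_X|\nabla\cB_pf|^2\,d\alpha_p\leq
4\pi(p+1)\Big((\cB_pf,f)_p-\|\cB_pf\|_p^2\Big)\;.
\end{equation}
\end{prop}

\begin{proof}
In view of \eqref{eq-var}, it suffices to show that for every
$A\in\cL(\cH_p)$, at every point $x\in X$,
\begin{equation}\label{eq-point}
|\nabla\sigma_p(A)|^2\leq4\pi(p+1)\Var(A)\;.
\end{equation}
Choose a holomorphic frame $\tau$ of $L$ near $x$, with
$|\tau|^2=e^{-\varphi}$, so that $i\partial\bar\partial\varphi=2\pi\omega$.
Write an orthonormal basis of $\cH_p$ as $s_j=\zeta_j\tau^p$. The vector
$\xi(y)=\sum_j\overline{\zeta_j(y)}\,s_j\in\cH_p$ depends antiholomorphically
on $y$, spans the image of $F_p(y)$, and satisfies $|\xi|^2=R_pe^{p\varphi}$.
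Hence
\begin{equation}\label{eq-xi}
\sigma_p(A)=\frac{\langle A\xi,\xi\rangle}{|\xi|^2}\;,\qquad
i\partial\bar\partial\log|\xi|^2=2\pi p\,\omega+i\partial\bar\partial\log R_p\;.
\end{equation}
Both formulas remain true if $\xi$ is divided by a non-vanishing
antiholomorphic function. Dividing by $\langle\xi(y),\xi(x)\rangle/|\xi(x)|$,
we arrange that $\langle\xi(y),\xi(x)\rangle=1$ for all $y$ near $x$. Then
$|\xi(y)|^2=1+|\xi(y)-\xi(x)|^2$, and so for $v\in T_xX$,
\begin{equation}\label{eq-speed}
|d\xi(v)|^2=\tfrac12\big(i\partial\bar\partial\log|\xi|^2\big)(v,Jv)
\leq\pi(p+1)|v|^2\;.
\end{equation}
Here we used \eqref{eq-xi} and the fact that, by \eqref{eq-R},
$\partial\bar\partial\log R_p\to0$ uniformly on $X$.

Put $a=\sigma_p(A)(x)$. By the first formula in \eqref{eq-xi}, at the point
$x$ we have
\[
d\big(\sigma_p(A)\big)(v)=2\,\mathrm{Re}\,\big\langle(A-a)\xi,d\xi(v)\big\rangle\;,
\qquad|(A-a)\xi|^2=\Var(A)\;.
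\]
The Cauchy--Schwarz inequality and \eqref{eq-speed} now give \eqref{eq-point}.
\end{proof}

\subsection{Eigenvalues and eigenfunctions}\label{subsec-spec}

When dealing with resolvents, we extend all operators to complex-valued
functions by linearity.

\begin{lemma}\label{lem-res}
Let $\Gamma\subset\C$ be a compact set lying at distance at least $c>0$ from
the spectrum of $\Delta$ and, for all large $p$, from the spectrum of $\cA_p$.
Then for each $w\in C^\infty(X)$, uniformly in $z\in\Gamma$,
\[
(z-\cA_p)^{-1}w=(z-\Delta)^{-1}w+\bigo(p^{-1})\;.
\]
\end{lemma}

\begin{proof}
The operator $G=(z-\Delta)^{-1}$ has norm at most $1/c$ for each of the
Sobolev norms $\|(1+\Delta)^q\,\cdot\,\|_{L_2}$. By Sobolev embedding, it
takes bounded families to bounded families. So does $\cD_p$, by Lemma
\ref{lem-prep}(a). Thus for each $j$ the family $w_j=(\cD_pG)^jw$, indexed by
$p$ and $z$, is bounded. Since $(z-\cA_p)Gw_j=w_j-p^{-1}w_{j+1}$, we have for
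every $N\geq1$
\begin{equation}\label{eq-neumann}
(z-\cA_p)^{-1}w=Gw+\sum_{j=1}^{N-1}p^{-j}Gw_j+p^{-N}u\;,
\qquad u=(z-\cA_p)^{-1}w_N\;.
\end{equation}
The sum in the middle is $\bigo(p^{-1})$. As $\cA_p$ is self-adjoint,
$\|u\|_p\leq\|w_N\|_p/c$ is uniformly bounded. Furthermore, the equation
$(z-\cA_p)u=w_N$ can be written as
\[
u=\frac{4\pi p\,\cB_pu-w_N}{4\pi p-z}\;,
\]
so $u$ is smooth and $|u|_{C^m}\leq C_{m,N}\,p^{2d+m}$ by Lemma
\ref{lem-prep}(b). Given $m$, it remains to take $N=2d+m+1$ in
\eqref{eq-neumann}.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm-main}.}
Formula \eqref{eq-ev} says that $a_{k,p}=\lambda_k+\bigo(p^{-1})$.

\smallskip\noindent\emph{Step 1: the upper bound.}
Let $u$ range over the unit sphere of the span of the first $k+1$ real
eigenfunctions of $\Delta$ in $L_2(X,dv_X)$. This space is fixed and
finite-dimensional, so \eqref{eq-R} and \eqref{eq-B} give, uniformly in $u$,
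\[
\frac{(\cA_pu,u)_p}{\|u\|_p^2}=\int_Xu\,\Delta u\,dv_X+\bigo(p^{-1})
\leq\lambda_k+Cp^{-1}\;.
\]
By the min-max principle for $\cA_p$, we get $a_{k,p}\leq\lambda_k+Cp^{-1}$. In
particular $\gamma_{k,p}=1+\bigo(p^{-1})$ is positive for large $p$.

\smallskip\noindent\emph{Step 2: the lower bound.}
Let $\psi_0,\dots,\psi_k$ be real eigenfunctions of $\cB_p$, orthonormal in
$L_2(X,\alpha_p)$, with eigenvalues $\gamma_{0,p},\dots,\gamma_{k,p}$. Any
$u=\sum c_j\psi_j$ in their span equals $\cB_pf$ with
$f=\sum c_j\gamma_{j,p}^{-1}\psi_j$. Hence $u$ is smooth, and by Proposition
\ref{prop-unc},
\[
\int_X|\nabla u|^2d\alpha_p
\leq4\pi(p+1)\sum_{j=0}^kc_j^2\Big(\frac1{\gamma_{j,p}}-1\Big)
\leq\frac{p+1}{p\,\gamma_{k,p}}\,a_{k,p}\,\|u\|_p^2\;.
\]
The min-max principle for $\Delta$, applied to this $(k+1)$-dimensional
space, gives
\begin{equation}\label{eq-lower}
\lambda_k\leq\frac{\max\rho_p}{\min\rho_p}\cdot
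\frac{p+1}{p\,\gamma_{k,p}}\,a_{k,p}\;.
\end{equation}
By \eqref{eq-R} and Step 1, the right-hand side is $a_{k,p}+\bigo(p^{-1})$.
This proves \eqref{eq-ev} for every $k$.

\smallskip\noindent\emph{Step 3: eigenfunctions.}
Put $E=\ker(\Delta-\lambda_k)$. Choose $\delta>0$ so that all eigenvalues of
$\Delta$ different from $\lambda_k$ are at distance at least $2\delta$ from it,
and let $\Gamma$ be the circle $|z-\lambda_k|=\delta$. Let $l$ be the first
index with $\lambda_l>\lambda_k$. Apply \eqref{eq-ev} to the indices
$0,\dots,l$, and recall that $a_{j,p}\geq a_{l,p}$ for $j\geq l$. We see that
for large $p$ the spectrum of $\cA_p$ stays at distance at least $\delta/2$
from $\Gamma$, and that $a_{j,p}$ lies inside $\Gamma$ exactly when
$\lambda_j=\lambda_k$. Therefore the image $E_p$ of the spectral projector
\[
P_p=\frac1{2\pi i}\oint_\Gamma(z-\cA_p)^{-1}dz
\]
contains $f_p$ and has the same dimension as $E$.

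For $\phi\in E$ we have $(z-\Delta)^{-1}\phi=\phi/(z-\lambda_k)$. Applying
Lemma \ref{lem-res} to a basis of $E$ and integrating over $\Gamma$, we obtain
for every $m$
\begin{equation}\label{eq-proj}
|P_p\phi-\phi|_{C^m}\leq C_m\,p^{-1}\|\phi\|_p\qquad\text{for all }\phi\in E\;.
\end{equation}
In particular $\|P_p\phi\|_p\geq\frac12\|\phi\|_p$ for large $p$. Thus
$P_p:E\to E_p$ is injective, and hence bijective. Write $f_p=P_p\phi_p$ with
$\phi_p\in E$ and $\|\phi_p\|_p\leq2$. Then \eqref{eq-proj} gives \eqref{eq-ef}.
Finally, the $\phi_p$ form a bounded sequence in the finite-dimensional space
$E$, so a subsequence converges to some $\phi\in E$. Along this subsequence
$f_p\to\phi$ in $C^\infty(X)$, and $\phi\neq0$ because $\|f_p\|_p=1$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{thm-Q}.}
Consider the operator $\frac{\Vol(X)}{n_p}\iota_pT_p=\rho_p\cB_p$. It has the
same non-zero eigenvalues as $Q_p$, and $\iota_p$ identifies the corresponding
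eigenspaces. Since
\[
\int_X(\rho_p\cB_pu)\,w\,dv_X=\Vol(X)\,(\cB_pu,w)_p\;,
\]
it is self-adjoint on $L_2(X,dv_X)$, and its Rayleigh quotient is that of
$\cB_p$ multiplied by a number between $\min\rho_p$ and $\max\rho_p$. When the
scalar curvature is constant, the first formula in \eqref{eq-R} gives
$\rho_p=1+\bigo(p^{-2})$. So $\beta_{k,p}=\gamma_{k,p}+\bigo(p^{-2})$ by the
min-max principle. By \eqref{eq-R} we also have $1/p'=1/p+\bigo(p^{-2})$, and
the first assertion follows from \eqref{eq-ev}.

The estimate $\rho_p=1+\bigo(p^{-2})$ also shows that $\rho_p\cB_p$ satisfies
\eqref{eq-B} and Lemma \ref{lem-prep}(b). Together with self-adjointness and
the eigenvalue asymptotics, these are the only properties of $\cB_p$ used in
Lemma \ref{lem-prep}(a), Lemma \ref{lem-res} and Step 3. These arguments
therefore apply to $\rho_p\cB_p$ acting on $L_2(X,dv_X)$, whose norm is
uniformly equivalent to $\|\cdot\|_p$. They give the second assertion. \qed

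\begin{rem}
On the round $\C P^1$ of area $1$ the function $R_p$ is constant. Hence
$\rho_p=1$, and $p+1$ can be replaced by $p$ in \eqref{eq-speed} and
\eqref{eq-lower}. As $\lambda_1=8\pi$, inequality \eqref{eq-lower} becomes
$\gamma_{1,p}\leq p/(p+2)$. This is the exact value of $\gamma_{1,p}$ (see
\cite{Zhang,D}), so in this case the argument of Step 2 loses nothing.
\end{rem}

\begin{rem}
It is remarked in \cite{IKPS} that the method of that paper extends to closed
symplectic manifolds. The equality in \eqref{eq-speed} uses the holomorphic
structure, and we do not address that extension here.
\end{rem}

\end{document}
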